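\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\hG}{\widehat G}
\newcommand{\kp}{\mathcal P}
\newcommand{\ka}{\mathcal A}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\begin{abstract}
We prove that Hilbert's tenth problem has a negative answer in the group of
germs of holomorphic diffeomorphisms of $(\C,0)$: no algorithm decides whether
a finite system of equations has a solution in this group. This holds even for
systems whose only coefficient is $x+x^2+x^3$ and which are known to have a
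formal solution. The problem is also undecidable for real analytic germs, and
in every dimension. We show moreover that no algorithm decides whether a given
element of a finitely presented group survives in some representation by
analytic, or by formal, diffeomorphisms of the line. The integers appear as
orders of tangency. The main analytic step is a factorization of germs into
twelve conjugates of a given germ and of its inverse, which allows every
inequation to be replaced by equations.
\end{abstract}

\title[Equations in groups of germs]{Equations in the group of germs of
analytic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{germ of analytic diffeomorphism} of $(\K,0)$, where $\K=\R$ or $\C$, is
a convergent series $f=\lambda x+a_2x^2+\cdots$ with coefficients in $\K$ and
$\lambda\neq0$. Under composition these germs form a group
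$G_\K=\Diff(\K,0)$, contained in the group $\hG$ of all complex formal series
of the same form. A \emph{system of equations} in one of these groups is a
finite set of conditions
\[w(f_1,\dots,f_n,p_1,\dots,p_r)=1,\]
where $w$ is a group word, the $p_i$ are given elements (the
\emph{coefficients}) and the $f_i$ are unknown.

The classical problems of local dynamics in one variable are of this type:
linearization, conjugacy, commutation, extraction of iterative roots. It is
usually easy to tell whether they have a formal solution, and the difficulty is
to know whether they have a convergent one. For the conjugacy equation there
are the theorems of Koenigs, Cremer and Siegel (cf.\ \cite{mi}) and the
classification of J.~\'Ecalle and S.~M.~Voronin \cite{ec}, \cite{vo}. More
complicated equations were studied by J.~\'Ecalle and B.~Vallet in \cite{ev}.
Solutions of systems without coefficients are representations of finitely
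presented groups, such as the holonomy representations of compact leaves of
codimension one foliations. Faithful representations of surface groups in
$G_\R$ were constructed by S.~Cantat, D.~Cerveau, V.~Guirardel and J.~Souto in
\cite{ccgs}. For subgroups of $\hG$ see also \cite{br}.

\emph{Hilbert's tenth problem} for a group asks for an algorithm that
recognizes the systems having a solution. Such an algorithm exists for free
groups, by a theorem of G.~S.~Makanin \cite{mak}. By elimination theory there
is also one for each group of jets of finite order of $G_\K$, when the
coefficients are defined over $\Q$.

The purpose of this article is to settle the problem for $G_\K$ itself. The
closest earlier results known to us concern systems of algebraic ordinary
differential equations. For these, J.~Denef and L.~Lipshitz showed that the
existence of a formal solution is decidable and that the existence of a
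convergent one is not (cf.\ \cite{dl1}, \cite{dl2}). In that setting, as
M.~Singer had observed \cite{si}, the integers are detected by the nonzero
solutions of $xy'=\alpha y$. We also use orders of vanishing to detect
integers. But sums, products and derivatives are not available in a group, and
everything has to be expressed by composition.

\subsection{Undecidable problems}

Let
\[p=x+x^2+x^3 .\]
With every polynomial $P\in\Z[X_1,\dots,X_n]$ we associate an explicit system
of equations whose only coefficient is $p$. It always has a formal solution,
and it has a solution in $G_\K$ if and only if $P$ has a zero in $\Z^n$
(Theorem \ref{main}). By the theorem of Davis, Putnam, Robinson and
Matiyasevich \cite{mat}, \emph{no algorithm decides whether a formally solvable
system of equations has a convergent solution}. The same follows for germs in
any number of variables (Corollary \ref{dimd}).

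There is also a statement without coefficients. No algorithm decides, given a
finitely presented group $\Gamma$ and $\gamma\in\Gamma$, whether some morphism
$\Gamma\to H$ sends $\gamma$ to a nontrivial element. Here $H$ is any group such
that $G_\R\subset H\subset\hG$ (Corollary \ref{rep}). In particular one cannot
decide whether a compact manifold is a leaf of a real analytic foliation of
codimension one with nontrivial holonomy along a given loop (Corollary
\ref{leaf}).

Our method does not settle the case of systems without inequations in the
formal group $\hG$.

\subsection{Products of conjugates}

Let $b=x+cx^{k+1}+\cdots$ be a convergent germ, with $c\ne0$ and $k\geq2$. We
show that every convergent germ $x+O(x^{k+1})$ is a product of six conjugates of
$b$ and six conjugates of $b^{-1}$, with convergent conjugating germs
(Proposition \ref{prod}). What matters is that the number of factors does not
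depend on $k$. An inequality between orders of tangency is then expressed by
one equation.

The proof adapts to holomorphic germs the method of J.~Mather \cite{ma} and
W.~Thurston \cite{th}, which consists in cutting a diffeomorphism into pieces
and displacing these by conjugation. Here the pieces are obtained by cutting a
Beltrami coefficient. After displacement they are holomorphic on a larger disc,
and this leads to a Fredholm problem.

\subsection{Inequations}

The polynomial $p$ is conjugate to $p\circ p$ formally, but not analytically.
The divergence can be removed by a modification of $p$ of arbitrarily high
order, and such a modification can be manufactured from the conjugates of any
nontrivial germ. It follows that in $G_\K$ the condition $f\neq1$ is equivalent
to the solvability of two equations (Theorem \ref{ineq}).

\subsection{Plan of the following chapters}

Chapter \ref{prelim} contains the computation of leading coefficients and the
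facts from analysis that will be needed.

Chapter \ref{conj} is devoted to products of conjugates.

In Chapter \ref{elim} we replace inequations by equations.

In Chapter \ref{integers} we construct the systems that single out the
integers.

The undecidability theorems are deduced in Chapter \ref{undec}.

\subsection{Notations}

We write $fg$ for $f\circ g$ and $1$ for the identity. An integer exponent on an
element of $\hG$ denotes an iterate. We put
\[f^g=g^{-1}fg,\qquad [f,g]=f^{-1}g^{-1}fg .\]
For $s\in\C^*$ and $t\in\C$ let $\mu_s(x)=sx$ and $\tau_t(x)=x/(1-tx)$. Then
\begin{equation}\label{aff}
\tau_t\tau_{t'}=\tau_{t+t'},\qquad (\tau_t)^{\mu_s}=\tau_{st}.
\end{equation}
The open disc of center $0$ and radius $r$ is denoted by $D_r$.

\section{Preliminaries}\label{prelim}

\subsection{Leading coefficients}

For $k\geq1$ let $\hG_k$ be the normal subgroup of $\hG$ formed by the series
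$x+O(x^{k+1})$. If $f\in\hG_k$, let $c_k(f)$ be the coefficient of $x^{k+1}$ in
$f$. Then $c_k:\hG_k\to(\C,+)$ is a morphism, with kernel $\hG_{k+1}$. We say
that $f$ has \emph{order} $k$ if $f\in\hG_k\setminus\hG_{k+1}$. Every commutator
belongs to $\hG_1$.

\begin{lemm}\label{lead}
Let $f\in\hG_k$.

1 -- If $g\in\hG$, then $c_k(f^g)=g'(0)^kc_k(f)$.

2 -- If $g\in\hG_l$, then $[f,g]\in\hG_{k+l}$ and
$c_{k+l}([f,g])=(k-l)c_k(f)c_l(g)$.
\end{lemm}

\begin{proof}
For 2, write $f=x+F$ and $g=x+H$. Modulo $x^{k+l+2}$ we have
\[f\circ g-g\circ f=F'H-H'F=(k-l)c_k(f)c_l(g)x^{k+l+1},\]
and $[f,g]=(gf)^{-1}(fg)$. Assertion 1 is clear if $g$ is linear and follows
from 2 if $g\in\hG_1$. The general case is a combination of these two.
\end{proof}

\begin{lemm}\label{large}
Let $f\in G_\K$, $f\neq1$. Then there are $u\in G_\R$ for which $[f,u]$ has
arbitrarily large (finite) order. If $f_1,f_2\in G_\K$ are both different from
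$1$, there are $u_1,u_2\in G_\R$ such that $[[f_1,u_1],[f_2,u_2]]\neq1$.
\end{lemm}

\begin{proof}
Take $u=x+x^{n+1}$. If $f'(0)=\lambda\neq1$, then $c_n([f,u])=1-\lambda^n$,
which is nonzero for infinitely many $n$. If $f$ has order $k$, then $[f,u]$ has
order $k+n$ for all $n\ne k$. For the second assertion, choose $u_1,u_2$ such
that $[f_1,u_1]$ and $[f_2,u_2]$ have distinct orders, and apply Lemma
\ref{lead}.
\end{proof}

\subsection{Holomorphic families}\label{fam}

Let $\Omega\subset\C$ be open, and let $H^\infty(\Omega)$ be the Banach space of
bounded holomorphic functions on $\Omega$. Let $W$ be an open subset of a
complex Banach space. A bounded map $W\to H^\infty(\Omega)$ is holomorphic, and
in particular of class $C^1$, as soon as its value at each point of $\Omega$ is
holomorphic along each complex line of $W$. This is a standard consequence of
Cauchy's estimates. It follows that holomorphic families of maps uniformly
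close to the identity can be composed and inverted, and that the resulting
families are holomorphic on slightly smaller domains.

\subsection{The Beltrami equation}\label{belt}

We use the following results of L.~Ahlfors and L.~Bers \cite{ab}. Let
$\nu\in L^\infty(\C)$ vanish outside $D_2$, with $\|\nu\|_\infty<1$. There is a
unique quasiconformal homeomorphism $w^\nu$ of $\C$ such that
\[\bar\partial w^\nu=\nu\,\partial w^\nu,\qquad w^\nu(0)=0,\qquad
w^\nu(x)=x+O(1)\ \text{ at infinity}.\]
The map $(\nu,x)\mapsto w^\nu(x)$ is continuous, and it is holomorphic in
$\nu$. When $\|\nu\|_\infty\to0$, the map $w^\nu$ and its inverse tend to the
identity uniformly on compact sets. If $\nu=\nu'$ on an open set $V$, then
$w^{\nu'}\circ(w^\nu)^{-1}$ is holomorphic on $w^\nu(V)$.

In general $(w^\nu)^{-1}$ is not holomorphic in $\nu$. We shall need the
following known substitute, for which we include a proof.

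\begin{lemm}\label{motion}
Let $\nu_t,\nu'_t$ depend holomorphically on a parameter $t$ in a disc, and let
$g_t=w^{\nu'_t}\circ(w^{\nu_t})^{-1}$. Suppose that the $g_t$ are holomorphic
and uniformly bounded on an open set $U$. Then $g_t(y)$ is holomorphic in
$(t,y)$ for $y\in U$.
\end{lemm}

\begin{proof}
Fix $(t_0,y_0)$ and $r>0$ such that $y_0+\overline D_{4r}\subset U$. Choose
distinct points $x_1,x_2,\dots$ so close to $(w^{\nu_{t_0}})^{-1}(y_0)$ that
$w^{\nu_t}(x_i)\in y_0+D_r$ for all $i$ and all $t$ in a neighborhood of $t_0$.
Let $L_n(t,\cdot)$ be the Lagrange polynomial of $g_t$ at the points
$w^{\nu_t}(x_1),\dots,w^{\nu_t}(x_n)$. These points are distinct and holomorphic
in $t$, and the values $w^{\nu'_t}(x_i)$ are holomorphic in $t$. So $L_n$ is
holomorphic in $(t,y)$. Hermite's remainder formula on the circle
$|y-y_0|=4r$ gives $|g_t(y)-L_n(t,y)|\leq C(2/3)^n$ for $y\in y_0+D_r$, with $C$
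independent of $n$ and $t$. The result follows.
\end{proof}

\section{Products of conjugates}\label{conj}

\subsection{Statement}

If $b$ is an element of a group $H$, we put
\[\kp(b)=\{\,b^u\,(b^{-1})^v\ ;\ u,v\in H\,\},\]
and we denote by $\kp(b)^N$ the set of products of $N$ elements of $\kp(b)$. The
group $H$ will always be the one in which the equations are being solved. The
set $\kp(b)$ contains $1$, is invariant under conjugation and inversion, and
does not change if $b$ is replaced by $b^{-1}$ or by a conjugate. The condition
$f\in\kp(b)^N$ amounts to one equation with $2N$ auxiliary unknowns. If
$H\subset\hG$ and $b\in\hG_k$, then $\kp(b)^N\subset\hG_k$.

\begin{prop}\label{prod}
Let $b\in G_\K$ have order $k\geq2$. Then, in the group $G_\K$,
\[\kp(b)^6=G_\K\cap\hG_k .\]
\end{prop}

The proof occupies the rest of this chapter. Until its last paragraph we work
in $G_\C$. Conjugating $b$ by a homothety defined over $\K$, and replacing it
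by its inverse if necessary, we may assume that $c_k(b)=1$.

\subsection{Choice of four conjugates}

Let $\eta=1/(10k)$. For small $\epsilon>0$ let $b_\epsilon$ be the conjugate
$b^{\mu_s}$ with $s=\epsilon^{1/k}$, and let
$\tilde b_\epsilon=(b_\epsilon)^{\tau_\eta}$. Uniformly on $D_4$ we have
\[b_\epsilon=x+\epsilon X+o(\epsilon),\qquad
\tilde b_\epsilon=x+\epsilon Y+o(\epsilon),\]
where
\[X=x^{k+1},\qquad
Y=x^{k+1}(1-\eta x)^{1-k}=x^{k+1}+(k-1)\eta x^{k+2}+\cdots.\]

The functions $\operatorname{Re}(X/x)$ and $\operatorname{Re}(Y/x)$ have no
common zero on the unit circle. Indeed, if $x^k=\pm i$ then $x$ is not real, so
$0<|\arg(1-\eta x)|\leq2\eta$. As $k\geq2$, the number $(1-\eta x)^{1-k}$ is not
real, and $\operatorname{Re}(Y/x)\neq0$.

Put
\[(\beta_1,\dots,\beta_4)=(b_\epsilon,b_\epsilon^{-1},
\tilde b_\epsilon,\tilde b_\epsilon^{-1}),\qquad
(V_1,\dots,V_4)=(X,-X,Y,-Y),\]
so that $\beta_i=x+\epsilon V_i+o(\epsilon)$ on $D_3$. For some $\kappa>0$ the
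compact sets
\[A_i=\{\,x\ ;\ |x|=1,\ \operatorname{Re}(V_i(x)/x)\geq\kappa\,\}\]
cover the unit circle. On this circle
$|\beta_i(x)|^2=1+2\epsilon\operatorname{Re}(V_i(x)/x)+o(\epsilon)$.

We now \emph{fix} $\epsilon$, so small that $|\beta_i|>1$ on $A_i$ and that
$\beta_i$ and $\beta_i^{-1}$ are holomorphic and within $1/10$ of the identity
on $D_3$. Choose $R$ with $1<R<3/2$ such that $|\beta_i|>R$ on $A_i$ for all
$i$. The compact set $K_i=\beta_i^{-1}(\overline D_R)$ does not meet $A_i$.
Choose $\rho$ with $1<\rho<R$ such that for all $i$ the set
\[S_i=\{\,rx\ ;\ x\in A_i,\ 1\leq r\leq\rho\,\}\]
does not meet $K_i$ either. Let $U_i\subset D_2$ be an open neighborhood of
$K_i$ whose closure is disjoint from $S_i$. Finally, the sets
\[T_i=S_i\setminus(S_1\cup\dots\cup S_{i-1})\]
form a partition of the annulus $1\leq|x|\leq\rho$. Each of them is invariant
under complex conjugation.

\subsection{Fragmentation}

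Let $\ka$ be the Banach space of continuous functions on $\overline D_\rho$ that
are holomorphic on $D_\rho$ and vanish at $0$. Let $\ka_k\subset\ka$ be the closed
subspace of those that are $O(x^{k+1})$.

\begin{lemm}\label{frag}
There is a holomorphic map $\Theta$ from a neighborhood of $0$ in $\ka$ to
$\ka_k$, with $\Theta(0)=0$, having the following properties.

1 -- The germ of $x+\Theta(\phi)$ belongs to $\kp(b)^4$.

2 -- As an endomorphism of $\ka$, the differential $d\Theta_0$ is the sum of the
identity and of a compact operator.

3 -- If $b$ is real, then $\Theta$ commutes with the conjugation of Taylor
coefficients, and for real $\phi$ assertion 1 holds in $G_\R$.
\end{lemm}

\begin{proof}
Let $\chi$ be a smooth real radial function, equal to $1$ on $\overline D_1$,
with compact support in $D_\rho$. For small $\phi\in\ka$ the map $g=x+\chi\phi$
is $C^1$-close to the identity. So it is a diffeomorphism of $\C$, and $g=w^\nu$
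with
\[\nu=\frac{\phi\,\bar\partial\chi}{1+\phi\,\partial\chi+\chi\phi'} .\]
This coefficient is holomorphic in $\phi$ and vanishes outside
$T_1\cup\dots\cup T_4$. For $0\leq i\leq4$ let $\nu_i$ be equal to $\nu$ on
$T_1\cup\dots\cup T_i$ and to $0$ elsewhere. Put
\[g_i=w^{\nu_i}\circ(w^{\nu_{i-1}})^{-1}\qquad(1\leq i\leq4).\]
Then $g=g_4g_3g_2g_1$, $g_i(0)=0$, and $g_i$ is holomorphic outside
$w^{\nu_{i-1}}(S_i)$. If $\phi$ is small, this set does not meet $U_i$, and $g_i$
is close to the identity on $U_i$. By Lemma \ref{motion} and \ref{fam}, the map
$\phi\mapsto g_i\in H^\infty(U_i)$ is holomorphic.

Since $\beta_i^{-1}(\overline D_R)\subset U_i$, the map
\[h_i=\beta_i\,g_i\,\beta_i^{-1}\]
is holomorphic on $D_R$. It depends holomorphically on $\phi$ and is the
identity for $\phi=0$. Fix $R'$ with $\rho<R'<R$. For small $\phi$,
\[\Psi_\phi=h_1^{-1}h_2^{-1}h_3^{-1}h_4^{-1}\]
is an element of $H^\infty(D_{R'})$ depending holomorphically on $\phi$. We
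define
\[\Theta(\phi)(x)=\Psi_\phi\big(x+\phi(x)\big)-x\qquad(|x|\leq\rho).\]
This is a holomorphic map with values in $\ka$. As $\Psi_0$ is the identity,
$d\Theta_0(\phi)-\phi$ is the restriction of $d\Psi_0(\phi)$ to
$\overline D_\rho$. Restriction from $D_{R'}$ to $\overline D_\rho$ is compact by
Montel's theorem. This proves 2.

The germ of $x+\Theta(\phi)$ is
$h_1^{-1}h_2^{-1}h_3^{-1}h_4^{-1}g_4g_3g_2g_1$. We have
\[h_i^{-1}g_i=\beta_i\,(\beta_i^{-1})^{g_i}\in\kp(b).\]
So if $z\in\kp(b)^n$, then
$h_i^{-1}zg_i=z^{h_i}\,h_i^{-1}g_i\in\kp(b)^{n+1}$. Applying this four times we
obtain 1. In particular $\Theta(\phi)\in\ka_k$.

If $b$ is real, then $\chi$, the $T_i$ and the $\beta_i$ are all compatible with
complex conjugation. Assertion 3 then follows from the uniqueness of $w^\nu$.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{frag}, the kernel of $d\Theta_0$ is finite dimensional, and its
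image is a closed subspace of finite codimension in $\ka_k$. Two more factors
will supply the missing directions.

\begin{lemm}\label{dense}
The functions $Xv'-X'v$ and $Yv'-Y'v$, where $v$ runs over the polynomials
vanishing at $0$, span a dense subspace of $\ka_k$.
\end{lemm}

\begin{proof}
These functions belong to $\ka_k$. Let $\ell$ be a continuous linear form on
$\ka_k$ which annihilates them. For $v=x^{n+1}$, $n\geq0$, we have
$Xv'-X'v=(n-k)x^{n+k+1}$. The polynomials of $\ka_k$ are dense in $\ka_k$, so
$\ell$ is a multiple of the form ``coefficient of $x^{2k+1}$''. But for $v=x^k$,
\[Yv'-Y'v=-x^{2k}-2(k-1)\eta\,x^{2k+1}+\cdots.\]
Since $k\geq2$ we get $\ell=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prod}]
Let $E$ be the space of polynomials of degree at most $d$ vanishing at $0$. By
Lemma \ref{dense}, if $d$ is large enough, the functions $Xv'-X'v$ and
$Yv'-Y'v$ with $v\in E$ span the finite dimensional space
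$\ka_k/\operatorname{im}(d\Theta_0)$.

Let $e>0$ be a new small parameter, and let $\beta$ be $b_e$ or $\tilde b_e$.
For small $v\in E$ the commutator $[x+v,\beta]$ is holomorphic on $D_2$, and its
germ belongs to $\kp(b)$. Its differential with respect to $v$, at $v=0$, is
\[L_\beta(v)=\frac{v\circ\beta}{\beta'}-v\ \in\ \ka_k .\]
When $e\to0$, the function $L_\beta(v)/e$ tends in $\ka_k$ to $Xv'-X'v$ or to
$Yv'-Y'v$ respectively. We can therefore fix $e$ such that
\[\operatorname{im}(d\Theta_0)+L_{b_e}(E)+L_{\tilde b_e}(E)=\ka_k .\]
Consider the holomorphic map defined near $0$ in $E\times E\times\ka$ by
\[\Phi(v,\tilde v,\phi)=[x+v,b_e]\circ[x+\tilde v,\tilde b_e]\circ
\big(x+\Theta(\phi)\big)-x\ \in\ \ka_k .\]
The germ of $x+\Phi(v,\tilde v,\phi)$ belongs to $\kp(b)^6$. We have $\Phi(0)=0$,
and $d\Phi_0$ is surjective with finite dimensional kernel. By the inverse
function theorem the image of $\Phi$ contains a neighborhood of $0$ in $\ka_k$.

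If $\K=\R$, then $\Phi$ commutes with the conjugation of Taylor coefficients. So
$d\Phi_0$ is also surjective between the real subspaces, and the same
conclusion holds for these, with all the conjugating germs real. Now let
$f\in G_\K\cap\hG_k$. When $s>0$ tends to $0$, the function $f^{\mu_s}-x$ tends
to $0$ in $\ka_k$. Hence $f^{\mu_s}\in\kp(b)^6$ for small $s$, and so
$f\in\kp(b)^6$.
\end{proof}

\section{Elimination of inequations}\label{elim}

\subsection{The germ $x+x^2+x^3$}

The two lemmas of this section are classical facts about parabolic germs (cf.\
\cite{ec}, \cite{mi}).

\begin{lemm}\label{formal}
For every $n\geq3$ there is $\psi_n\in G_\R$ such that $g_n=(\tau_1)^{\psi_n}$
satisfies $g_n^{-1}p\in\hG_n$. Moreover there is $v\in\hG$, with rational
coefficients, such that $p^v=p^2$.
\end{lemm}

\begin{proof}
Take $\psi_3=1$. Suppose $\psi_n$ constructed, and let $u=x+tx^n$. Then
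$(g_n)^u=g_n[g_n,u]$, and $c_n([g_n,u])=(2-n)t$ by Lemma \ref{lead}. So we can
choose $t\in\Q$ in such a way that $\psi_{n+1}=\psi_nu$ is suitable. The
$\psi_n$ converge formally to a series $\psi$ such that $p=(\tau_1)^\psi$. By
(\ref{aff}) we can take $v=(\mu_2)^\psi$.
\end{proof}

\begin{lemm}\label{div}
The germs $p$ and $p^2$ are not conjugate in $G_\C$.
\end{lemm}

\begin{proof}
Suppose that $p^v=p^2$ with $v\in G_\C$. Applying $c_1$ we find $v'(0)=2$. By
the theorem of Koenigs there is $\psi\in G_\C$ such that $\psi'(0)=1$ and
$v^\psi=\mu_2$. Then $q=p^\psi$ satisfies $q^{\mu_2}=q^2$ and $c_1(q)=1$. Write
$q=\tau_1h$ with $h\in\hG_2$. The relation becomes $h^{\mu_2}=h^{\tau_1}h$. If
$h$ had order $n\geq2$, applying $c_n$ would give $2^n=2$. So $h=1$, that is,
$p\psi=\psi\tau_1$.

For $r$ large, $F(z)=\psi(-1/z)$ is holomorphic on $|z|>r$, tends to $0$ at
infinity, and satisfies $F(z+1)=p(F(z))$ for $|z|>r+1$. Since $p$ is a
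polynomial, the formula
\[\widetilde F(z)=p^n\big(F(z-n)\big)\qquad(n\gg0)\]
defines an entire function. It agrees with $F$ on a left half-plane, and hence
on the connected set $|z|>r$. By Liouville's theorem $\widetilde F=0$, which is
absurd.
\end{proof}

\subsection{Equations for the condition $f\neq1$}

\begin{theo}\label{ineq}
Let $f\in G_\K$. Then $f\neq1$ if and only if the system
\[g^v=g^2,\qquad g^{-1}p\in\kp(f)^{12}\]
has a solution in $G_\K$.
\end{theo}

\begin{proof}
If $f=1$, the second condition means that $g=p$, and there is no solution by
Lemma \ref{div}.

Suppose that $f\neq1$. By Lemma \ref{large} there is $u\in G_\R$ such that
$b=[f,u]$ has order $n\geq3$. We have $b\in\kp(f)$, so
$\kp(b)\subset\kp(f)^2$. With the notations of Lemma \ref{formal}, take $g=g_n$
and $v=(\mu_2)^{\psi_n}$. Then $g^v=g^2$, and by Proposition \ref{prod},
\[g^{-1}p\ \in\ G_\K\cap\hG_n=\kp(b)^6\ \subset\ \kp(f)^{12}.\qedhere\]
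\end{proof}

\section{Orders of tangency and integers}\label{integers}

The systems of this chapter have no coefficients, but they contain
inequations. We shall analyze their solutions in the largest group, $\hG$, and
construct solutions in the smallest one, $G_\R$.

\subsection{Polynomial relations}\label{poly}

All the systems have two common unknowns $\tau$ and $\delta$, subject to
\begin{equation}\label{base}
\tau^\delta=\tau^2,\qquad\tau\neq1 .
\end{equation}
By (\ref{aff}), $(\tau,\delta)=(\tau_1,\mu_2)$ is a solution, which we call the
\emph{standard pair}.

Let $(\tau,\delta)$ be any solution in $\hG$. Then $\tau'(0)=\tau'(0)^2$, so
$\tau$ has some order $j\geq1$. Put $\theta=c_j(\tau)\neq0$. We call
\[\val(m)=m'(0)^j\]
the \emph{value} of an element $m\in\hG$. By Lemma \ref{lead} we have
$c_j(\tau^m)=\val(m)\theta$. In particular $\val(\delta)=2$.

Let $Q=\sum q_\alpha X^\alpha\in\Z[X_1,\dots,X_r]$. We define the word
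\[\tau\{Q(m_1,\dots,m_r)\}=
\prod_\alpha\Big(\tau^{\,m_1^{\alpha_1}\cdots m_r^{\alpha_r}}\Big)^{q_\alpha},\]
the product being taken in lexicographic order. For $m_1,\dots,m_r\in\hG$ it is
an element of $\hG_j$, and
\begin{equation}\label{val}
c_j\big(\tau\{Q(m_1,\dots,m_r)\}\big)=
Q\big(\val(m_1),\dots,\val(m_r)\big)\,\theta .
\end{equation}
For the standard pair we have $j=\theta=1$ and $\val(\mu_s)=s$, and (\ref{aff})
gives the exact formula
\begin{equation}\label{exact}
\tau\{Q(\mu_{s_1},\dots,\mu_{s_r})\}=\tau_{Q(s_1,\dots,s_r)} .
\end{equation}

\subsection{Rational values}

Given unknowns $m$ and $a$, we use the abbreviations
\[a_1=[\tau,a],\qquad a_2=[\tau,a_1],\qquad b=[\tau,[a_1,a_2]],\]
\[A=\big[[\tau\{3m+3\},a],a_2\big],\qquad
B=\big[a,[\tau\{m-1\},a_2]\big].\]
Let $\mathbf R(m,a)$ be the following system, in which $u$ is an auxiliary
unknown:
\[a=[\tau,[\delta,u]],\qquad a\neq1,\qquad AB^{-1}\in\kp(b)^6 .\]

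\begin{prop}\label{rat}
1 -- In every solution of (\ref{base}) and $\mathbf R(m,a)$ in $\hG$, the
element $a$ has some order $k>j$, and $\val(m)=k/j$.

2 -- For the standard pair and every integer $k\geq3$, the system
$\mathbf R(\mu_k,a)$ has a solution in $G_\R$ in which $a$ has order $k$.
\end{prop}

\begin{proof}
Suppose that the first two conditions of $\mathbf R(m,a)$ hold. Since
$[\delta,u]\in\hG_1$, the element $a$ has an order $k>j$. Let $c=c_k(a)$ and
$s=\val(m)$. Lemma \ref{lead} and (\ref{val}) give successively
\begin{align*}
c_{k+j}(a_1)&=-(k-j)\,\theta c,\\
c_{k+2j}(a_2)&=k(k-j)\,\theta^2c,\\
c_{2k+3j}([a_1,a_2])&=jk(k-j)^2\,\theta^3c^2,\\
c_{2k+3j}(A)&=3(s+1)\,jk(k-j)^2\,\theta^3c^2,\\
c_{k+3j}([\tau\{m-1\},a_2])&=-(s-1)\,k(k-j)(k+j)\,\theta^3c,\\
c_{2k+3j}(B)&=3(s-1)\,jk(k-j)(k+j)\,\theta^3c^2 .
\end{align*}
The first three numbers are nonzero. So $a_2$ has order $k+2j$, and $b$ has
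order $2k+4j$. Moreover $AB^{-1}\in\hG_{2k+3j}$, and
\begin{equation}\label{key}
c_{2k+3j}(AB^{-1})=6jk(k-j)\,\theta^3c^2\,(k-sj).
\end{equation}

If the third condition holds as well, then $AB^{-1}\in\hG_{2k+4j}$. So
(\ref{key}) vanishes and $s=k/j$. This proves 1.

For 2, take $u=x+x^k$. Then $[\delta,u]$ has order $k-1\geq2$, so
$a=[\tau,[\delta,u]]$ has order $k$. Here $j=1$ and $s=k$, so (\ref{key}) shows
that $AB^{-1}\in\hG_{2k+4}$. Since $b$ has order $2k+4$, Proposition \ref{prod}
gives $AB^{-1}\in\kp(b)^6$ in $G_\R$.
\end{proof}

\subsection{Integral values}

The order $j$ of $\tau$ is not controlled by (\ref{base}). To remove the
denominator in $k/j$ we require that $2^{k/j}$ be rational too. Let
$\mathbf Z(m)$ be the system
\[\mathbf R(m,a),\qquad\mathbf R(\tilde m,\tilde a),\qquad
[\tau^{\tilde m},a]\,[\tau,a^\delta]^{-1}\in\kp(a_2)^6 ,\]
where $a,\tilde m,\tilde a$ are auxiliary unknowns. Here and below, each copy of
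a system has its own auxiliary unknowns.

\begin{prop}\label{int}
1 -- In every solution of (\ref{base}) and $\mathbf Z(m)$ in $\hG$, the value of
$m$ is an integer.

2 -- For the standard pair and every integer $k\geq3$, the system
$\mathbf Z(\mu_k)$ has a solution in $G_\R$.
\end{prop}

\begin{proof}
Suppose that $a$ has order $k>j$, and let $t=\val(\tilde m)$. The element
$C=[\tau^{\tilde m},a]\,[\tau,a^\delta]^{-1}$ belongs to $\hG_{k+j}$, and
\begin{equation}\label{key2}
c_{k+j}(C)=(j-k)\,\theta\,c_k(a)\,\big(t-\delta'(0)^k\big).
\end{equation}

In a solution of $\mathbf Z(m)$ we have $\val(m)=k/j$ and $t\in\Q$, by
Proposition \ref{rat}. As $a_2$ has order $k+2j$, the number (\ref{key2})
vanishes. Hence $t^j=\val(\delta)^k=2^k$. Taking $2$-adic valuations, we see
that $j$ divides $k$. This proves 1.

For 2, take $\tilde m=\mu_{2^k}$, and solve the two systems $\mathbf R$ by
Proposition \ref{rat}. Then (\ref{key2}) vanishes, so $C\in\hG_{k+2}$. Since
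$a_2$ has order $k+2$, we conclude by Proposition \ref{prod}.
\end{proof}

\section{Undecidability theorems}\label{undec}

Recall that no algorithm decides whether a polynomial
$P\in\Z[X_1,\dots,X_n]$ has a zero in $\Z^n$, and that this remains true for a
suitable fixed $n$ (cf.\ \cite{mat}).

\subsection{Representations of finitely presented groups}

\begin{theo}\label{group}
From $P\in\Z[X_1,\dots,X_n]$ one can compute a finite presentation of a group
$\Gamma_P$ and an element $\gamma_P\in\Gamma_P$ such that the following
conditions are equivalent:
\begin{itemize}
\item[(i)] $P$ has a zero in $\Z^n$.
\item[(ii)] There is a morphism $\pi:\Gamma_P\to G_\R$ such that
$\pi(\gamma_P)\neq1$.
\item[(iii)] There is a morphism $\pi:\Gamma_P\to\hG$ such that
$\pi(\gamma_P)\neq1$.
\end{itemize}
\end{theo}

\begin{proof}
Put $Q(X_1,\dots,X_{2n})=P(X_1-X_{n+1},\dots,X_n-X_{2n})$. Consider the system
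formed by (\ref{base}), by $\mathbf Z(m_1),\dots,\mathbf Z(m_{2n})$, and by the
equation
\begin{equation}\label{last}
\tau\{Q(m_1,\dots,m_{2n})\}=1 .
\end{equation}

If this system has a solution in $\hG$, then the $\val(m_i)$ are integers by
Proposition \ref{int}, and they form a zero of $Q$ by (\ref{val}). So (i) holds.

Conversely, if (i) holds, then $Q$ has a zero $(s_1,\dots,s_{2n})$ in integers
$s_i\geq3$. Take the standard pair and $m_i=\mu_{s_i}$. By Proposition \ref{int}
and (\ref{exact}) these extend to a solution in $G_\R$.

It remains to merge the inequations. We replace two of them, $f_1\neq1$ and
$f_2\neq1$, by the single inequation $[[f_1,u_1],[f_2,u_2]]\neq1$, with new
unknowns $u_1,u_2$. The new inequation implies the old ones. By Lemma
\ref{large}, every solution in $G_\R$ of the old system extends to a solution of
the new one. Repeating this, we are left with one inequation $\gamma_P\neq1$. We
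take for $\Gamma_P$ the group whose generators are all the unknowns and whose
relations are all the equations.
\end{proof}

\begin{coro}\label{rep}
Let $H$ be a group such that $G_\R\subset H\subset\hG$. No algorithm decides,
given a finite presentation of a group $\Gamma$ and $\gamma\in\Gamma$, whether
there is a morphism $\pi:\Gamma\to H$ such that $\pi(\gamma)\neq1$. In
particular the universal theory of $H$ is undecidable. \qed
\end{coro}

\begin{coro}\label{leaf}
No algorithm decides, given a triangulated closed smooth $4$-manifold $M$ and
a loop $\gamma$ in $M$, whether $M$ is a leaf of a real analytic foliation of
codimension one, on some open $5$-manifold, whose holonomy along $\gamma$ is
nontrivial.
\end{coro}

\begin{proof}
From a finite presentation of $\Gamma$, the usual surgery construction produces
effectively a closed smooth $4$-manifold $M$ with fundamental group $\Gamma$,
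together with loops representing the generators. We give $M$ a real analytic
structure. By \cite{ha}, the holonomy representations of germs of real analytic
foliations of codimension one along $M$ are exactly the morphisms
$\pi_1(M)\to G_\R$. The result follows from Corollary \ref{rep}.
\end{proof}

\subsection{Hilbert's tenth problem}

\begin{theo}\label{main}
From $P\in\Z[X_1,\dots,X_n]$ one can compute a system of equations
$\mathbf S_P$, whose only coefficient is $p=x+x^2+x^3$, with the following
properties.

1 -- It has a solution in formal series with rational coefficients.

2 -- For $\K=\R$ or $\C$, it has a solution in $G_\K$ if and only if $P$ has a
zero in $\Z^n$.

Consequently no algorithm decides whether a system of equations with the single
coefficient $p$ has a solution in $G_\K$, even if the system is known to have a
formal solution.
\end{theo}

\begin{proof}
Let $\mathbf S_P$ consist of the relations of $\Gamma_P$ and of the two
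equations
\[g^v=g^2,\qquad g^{-1}p\in\kp(\gamma_P)^{12}.\]
For 1, take $g=p$, take the series $v$ of Lemma \ref{formal}, and set all the
other unknowns equal to $1$.

By Theorem \ref{ineq}, the system $\mathbf S_P$ has a solution in $G_\K$ if and
only if there is a morphism $\pi:\Gamma_P\to G_\K$ such that
$\pi(\gamma_P)\neq1$. So 2 follows from Theorem \ref{group}.
\end{proof}

\begin{rema}
Once $n$ is fixed, (\ref{last}) is the only equation of $\mathbf S_P$ that
depends on $P$. The problem is therefore already undecidable for systems with a
fixed number of unknowns, in which all the equations but one are fixed.
\end{rema}

\subsection{Germs in several variables}

Let $\Diff(\K^d,0)$ be the group of germs of analytic diffeomorphisms of $\K^d$
fixing $0$.

\begin{coro}\label{dimd}
Let $d\geq1$. No algorithm decides whether a system of equations, whose
coefficients are polynomial germs defined over $\Z$, has a solution in
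$\Diff(\K^d,0)$. This remains true for systems known to have a formal solution.
\end{coro}

\begin{proof}
We may assume that $d\geq2$. Write the points of $\K^d$ as $(x,y)$, with
$y\in\K^{d-1}$, and let $h(x,y)=(x,2y)$. Comparing Taylor expansions in $y$, we
see that the centralizer $Z$ of $h$ consists of the germs $(f(x),M(x)y)$, where
$f\in G_\K$ and $M$ is an invertible matrix of analytic germs. The morphism
$Z\to G_\K$ which sends such a germ to $f$ has the section $f\mapsto(f(x),y)$.

In $\mathbf S_P$, replace $p$ by $(p(x),y)$, and add the equation $[w,h]=1$ for
each unknown $w$. The new system has a formal solution. It has a solution in
$\Diff(\K^d,0)$ if and only if $\mathbf S_P$ has one in $G_\K$.
\end{proof}

\end{document}
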